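# TTP-2 is NP-hard, and its approximation threshold is $1+\Theta(1/n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Traveling Tournament Problem with at most $k$ consecutive home or away games is known to be NP-hard for every $k\ge3$. The case $k=2$ has remained open. We prove that it is NP-hard, even for distances in $\{0,1,2,3,4\}$. Moreover, for an absolute constant $c>0$, it is NP-hard to approximate within $1+c/n$, where $n$ is the number of teams. The $(1+5/n)$-approximation of Zhao and Xiao is therefore optimal up to the constant, unless P = NP.

## 1. Introduction

An instance of TTP-$k$ [6] has an even number $n$ of teams and symmetric nonnegative distances $d$ satisfying the triangle inequality. A schedule lasts $T=2(n-1)$ days and must obey the following rules.

- Every team plays once a day and visits every other team exactly once.
- No two teams meet on consecutive days (*no-repeat*).
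- No team has more than $k$ consecutive home games or $k$ consecutive away games.

Teams start and finish at home and travel directly between venues. The goal is to minimize the total distance traveled. See [14] for a survey.

**Previous results.** TTP-1 is infeasible. NP-hardness was proved for $k=3$ by Thielen and Westphal [12], for fixed $k>3$ by Chatterjee [5], and for unrestricted $k$ by Bhattacharyya [3]. These cases are also APX-hard [2, 17].

TTP-2 goes back to Campbell and Chen [4] in 1976. Improving on [9, 13, 15], Zhao and Xiao [16] obtained the best known ratios: $1+3/n$ for even $n/2$ and $1+5/n$ for odd $n/2$, up to lower-order savings. To our knowledge, no hardness result was known for TTP-2. Its NP-hardness is the one unknown entry in the classification of [17, Table 1].

**Theorem 1.** There is a constant $c>0$ such that approximating TTP-2 within a factor $1+c/n$ is NP-hard. This holds when all distances lie in $\{0,1,2,3,4\}$. It also holds when distances between distinct teams are positive, polynomially bounded integers.

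Thus the decision version of TTP-2 is strongly NP-complete. Unless P = NP, there is no FPTAS, and the best polynomial-time ratio is $1+\Theta(1/n)$.

**Approach.** The algorithms of [16], following [15], treat the edges of a minimum perfect matching as *super-teams*. They schedule four-day *super-games* between super-teams and account only for the *extra cost* above the independent lower bound of [4]. Normal super-games have no extra cost.

We use this framework to prove hardness. The two games inside a suitable super-team force three other teams to deviate from the matching (Lemma 5). Sharing these deviations among super-teams is a hard covering problem. Super-games then let us schedule the rest of the tournament at no extra cost.

We also borrow padding by co-located teams from [17] and the Label Cover to Set Cover idea from [10]. Our tree with links is modeled on tree augmentation [8].

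## 2. Tools

We write H for a home game and A for an away game. A word in these letters is *balanced* if it has equally many of each. A *trip* is a maximal run of away games. It is *single* or *double* according to its length.

A **super-game** between $\{u,u'\}$ and $\{v,v'\}$ lasts four days. The games $uv,u'v'$ are played on days 1 and 3, and $uv',u'v$ on days 2 and 4. The two teams of one side have the same home/away word, and the other side has its complement. The super-game is *normal* if the words are AAHH and HHAA. It is *left* if they are AHHA and HAAH. In either case it contains all eight games between the two sides and obeys no-repeat.

We use the following consequence of Hall's theorem.

**Matching fact.** A bipartite graph with $s$ vertices on each side has a perfect matching if each vertex has at most $s/2$ non-neighbors on the other side.

A *Label Cover* instance is a bipartite graph with edge set $\mathcal E$, an alphabet $\Sigma$, and a map $\varphi_e:\Sigma\to\Sigma$ for each edge. A labeling $\sigma$ satisfies $e=xy$, with $x$ on the left, if $\varphi_e(\sigma(x))=\sigma(y)$. The following standard theorem comes from the PCP theorem, bounded-occurrence 3SAT, and parallel repetition [1, 7, 11].

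**Label Cover theorem.** There are a fixed alphabet $\Sigma$ and a constant $D$ such that, for instances with all degrees in $[1,D]$, it is NP-hard to distinguish whether some labeling satisfies all edges or every labeling satisfies at most $|\mathcal E|/18$ edges.

## 3. A covering problem

Let $G$ be a graph on $\lambda$ vertices, partitioned into nonempty *classes*. We call its edges *links*. Given nonnegative integer multiplicities $m$ on the links, a *defect* is either

- a vertex whose incident multiplicities do not sum to 3, or
- a class that no link of positive multiplicity leaves.

**Proposition 2.** For some rational constant $\gamma\in(0,1]$, it is NP-hard to distinguish the following cases.

- **Yes:** $G$ has a perfect matching with a link leaving every class.
- **No:** every $m$ has at least $\gamma\lambda$ defects.

*Proof.* Start from Label Cover. For each edge $e=xy$ and each $S\subseteq\Sigma$, form a *clause* $(e,S)$. Its *literals* are all $(x,i)$ with $\varphi_e(i)\in S$ and all $(y,j)$ with $j\notin S$. Every clause is nonempty, and every vertex–label pair occurs in a clause.

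For each Label Cover vertex $x$, build a gadget with two terminals joined by $|\Sigma|$ internally disjoint paths. Path $i$ has two consecutive inner vertices for each clause containing $(x,i)$. Let $G$ be the disjoint union of the gadgets.

The inner vertices created for one clause form a class, and so do the two terminals of one gadget. On each path, the odd-numbered links join different classes and the even-numbered links stay inside a class. Also $\lambda=O(|\mathcal E|)$.

Suppose $\sigma$ satisfies all edges. In the gadget of $x$, take the odd links of path $\sigma(x)$ and the even links of the other paths. This gives a perfect matching. It leaves every terminal class. It also leaves every clause class, since each clause contains a literal of the form $(x,\sigma(x))$.

Now suppose no labeling satisfies more than $|\mathcal E|/18$ edges, and fix $m$. Call $e=xy$ *spoiled* if the gadget of $x$ or $y$ has a defective vertex, or if a clause class of $e$ is defective. Each defect spoils at most $D$ edges.

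If the gadget of $x$ has no defective vertex, the multiplicities on path $i$ alternate $m_i,3-m_i,\dots,m_i$, and $\sum_i m_i=3$. So $L_x=\{i:m_i>0\}$ has between one and three elements.

If $e=xy$ is unspoiled, a positive link leaves the class of $(e,L_y)$. It cannot lie on a path of $y$, by the definition of that clause. Hence $\varphi_e(i)\in L_y$ for some $i\in L_x$. Independent uniform labels from the lists therefore satisfy each unspoiled edge with probability at least $1/9$.

At least half the edges must thus be spoiled. This requires at least $|\mathcal E|/(2D)=\Omega(\lambda)$ defects. ∎

## 4. The tournament instance

Build a rooted tree. The root has one child, a *class node*, for each class. For each vertex $u$ of $G$, attach a path of 11 edges to its class node, and identify the leaf of this path with $u$. The *leg* of $u$ consists of these 11 edges and their 11 lower endpoints. Links now join leaves.

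Place teams at the nodes as follows.

- For each tree edge, create a **rigid pair**, with one team at each end.
- A **quad** consists of four teams at one node, divided into pairs $P=\{p,p'\}$ and $Q=\{q,q'\}$. Put $100\lambda$ quads at the root. At every other node, put three quads for each leaf in its subtree.

Let $R$ be the set of these teams and $\rho=|R|$. There are $136\lambda$ quads and at most $12\lambda$ rigid pairs. So $\rho$ is even and $544\lambda\le\rho\le568\lambda$. Set
$$z=\rho^3,\qquad g=\rho+z,\qquad n=2zg,$$
and add $n-\rho$ **dummy** teams at the root. Let $V$ be the set of all teams.

For nodes $\nu,\nu'$, let $\ell(\nu,\nu')$ be 0 if they are equal, 1 if they are joined by a link, and 2 otherwise. This is a metric. For teams $x,y$, let $w(x,y)$ be the $\ell$-distance between their nodes, except that $w(x,y)=0$ if $\{x,y\}$ is a rigid pair. Let $h(x)=1$ for rigid teams and $h(x)=0$ otherwise. Define
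$$d(x,y)=h(x)+h(y)+w(x,y)\qquad(x\ne y).$$

The triangle inequality amounts to $w(x,x')\le w(x,y)+w(y,x')+2h(y)$. If $y$ is rigid, this holds because $w\le2$. Otherwise it follows from the triangle inequality for $\ell$.

### Extra cost

Fix a schedule and a team $v$. Let $E_v$ contain the edge $xy$ for each double trip of $v$ to $x,y$, and the edge $vx$ for each single trip to $x$. The *weight* of a trip is the $w$-value of its edge.

Every team other than $v$ has degree 1 in $E_v$. The degree of $v$ is its number $s_v$ of single trips, which is odd because $n-1$ is odd. Team $v$ travels exactly
$$\sum_u d(v,u)+d(E_v)=\sum_u d(v,u)+h(V)+(s_v-1)h(v)+w(E_v).$$
The schedule therefore costs $\mathrm{LB}+X$, where
$$\mathrm{LB}=\sum_{v,u}d(v,u)+n\,h(V),\qquad X=\sum_v\big[(s_v-1)h(v)+w(E_v)\big].$$
Here LB is the independent lower bound and $X$ is the extra cost. Sections 5–7 prove the following two statements.

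**Proposition 3.** In the No case, every schedule has $X\ge 3\lambda/2+\gamma\lambda/4$.

**Proposition 4.** In the Yes case, some schedule has $X=3\lambda/2$.

*Proof of Theorem 1.* The instance is constructible in polynomial time. Distances are at most 4 and vanish between dummies, so $\mathrm{LB}\le9\rho n$. Hence
$$\beta:=\mathrm{LB}+3\lambda/2\le10\rho n\le5680\lambda n.$$
The optimum is at most $\beta$ in the Yes case and at least $\beta+\gamma\lambda/4$ in the No case. The ratio of these bounds exceeds $1+c/n$ for $c=\gamma/10^5$.

For positive distances, use $Md+1$ between distinct teams, where $M=\lceil16n^2/\gamma\rceil$. A schedule has fewer than $2n^2$ moves in total. The two bounds become $M(\beta+\gamma\lambda/8)$ and $M(\beta+\gamma\lambda/4)$. Their ratio is at least $1+\gamma\lambda/(16\beta)>1+c/n$. ∎

## 5. The No case

A team $v$ is a **splitter** of a rigid pair $\{a,a'\}$ if $aa'\notin E_v$.

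**Lemma 5.** Suppose that $s_a=s_{a'}=1$, that neither $a$ nor $a'$ is a splitter of $\{a,a'\}$, and that no splitter visits $a$ or $a'$ on day $1$, $2$, $T-1$ or $T$. Then the pair has at least three splitters.

*Proof.* The only single trip of $a$ goes to $a'$, say on day $t$. The only single trip of $a'$ goes to $a$, say on day $t'$. Call a team *regular* if it is outside the pair and is not a splitter. A regular team visits $a$ and $a'$ on consecutive days.

Let $s=t+\epsilon$ be a day of the tournament, with $\epsilon=\pm1$. We claim that $a$ hosts a splitter on day $s$. It is at home on that day, and its visitor is not $a'$, by no-repeat. A regular visitor would be at $a'$ on day $t+2\epsilon$, since $a'$ hosts $a$ on day $t$. Then $a'$ would be home on days $t$ and $t+2\epsilon$, so it would make a single trip on day $s$. This gives $t'=s$, violating no-repeat.

The same claim holds for $a'$ and $t'$. The hypothesis on the first and last days now gives $4\le t,t'\le T-3$.

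Suppose there are at most two splitters. Then $a$ hosts splitters exactly on days $t\pm1$, and $a'$ exactly on days $t'\pm1$. By symmetry assume $t<t'$, so $t'\ge t+2$. It follows that:

- all visitors of $a$ before day $t-1$ are regular;
- all visitors of $a'$ before day $t$ are regular;
- neither team makes a single trip before day $t$.

Let $s\le t$ be the first day on which one team $u$ of the pair is home and the other, $u'$, is away. There are three cases.

1. **$s=1$.** The visitor of $u$ is regular, so $u'$ is home on day 2. Then $u'$ makes a single trip on day 1, a contradiction.
2. **Both are away on day $s-1$.** Since $u'$ is away on days $s-1$ and $s$, either $s=2$ or both are home on day $s-2$. Then $u$ makes a single trip on day $s-1<t$, a contradiction.
3. **Both are home on day $s-1$.** Since $u$ is home on days $s-1$ and $s$, either $s=2$ or both are away on day $s-2$. So $u'$ is not home on a day adjacent to $s-1$, and the visitor of $u$ on day $s-1$ is not regular. This forces $u=a$ and $s=t$. But $a$ is away on day $t$. ∎

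In particular, every rigid pair with $s_a=s_{a'}=1$ has a splitter.

**Lemma 6.** If $v$ splits the rigid pair of a tree edge, then $E_v$ has an edge of positive weight with exactly one end in the subtree below that tree edge.

*Proof.* The subtree contains an odd number of teams: whole quads, whole rigid pairs, and one team of the given pair. All degrees in $E_v$ are odd, so some edge of $E_v$ leaves this set. The only zero-weight edge that leaves it is the given pair, which is not in $E_v$. ∎

*Proof of Proposition 3.* Distribute $X$ among the nodes. Each edge of each $E_v$ charges half its weight to the node of each endpoint. Each rigid team $v$ charges $s_v-1$ to the lower end of its tree edge. All charges are nonnegative multiples of $1/2$.

For a link $f$, let $m(f)$ count the edges, over all $E_v$, that join teams at the two ends of $f$.

*Every leg receives at least $3/2$.* If a rigid team on one of its edges has $s_v>1$, the leg receives at least 2. Otherwise, suppose at most two teams split pairs of the leg. Each of them belongs to at most one pair and visits at most four pairs on days $1,2,T-1,T$. So one of the 11 pairs satisfies the hypotheses of Lemma 5, a contradiction. Thus three distinct teams split pairs of the leg. By Lemma 6, each charges at least $1/2$ to it.

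Call a leg *clean* if it receives exactly $3/2$. By the preceding argument, a clean leg contains exactly three ends of positive-weight edges, and each of these edges has weight 1. They therefore correspond to links at its leaf, and that leaf is not a defect of $m$.

Next suppose a class node receives no charge and all its legs are clean. Both teams of the rigid pair above it have exactly one single trip, so the pair has a splitter. Lemma 6 gives a positive-weight edge leaving the subtree. Its inner end lies in a clean leg, so it corresponds to a link leaving the class. This class is not a defect.

Let $b$ be the number of unclean legs plus the number of charged class nodes. Then $X\ge3\lambda/2+b/2$, and $m$ has at most $2b$ defects. In the No case, $2b\ge\gamma\lambda$. ∎

## 6. The Yes case: a partial schedule

Let $Z$ be a set of $z$ dummies, and put $L=2(g-1)$.

**Lemma 7.** In the Yes case there is a partial schedule on $R\cup Z$ over days $1,\dots,L$, called the *core*, with these properties.

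1. Each team of $R$ plays once every day, and each team of $Z$ at most once a day. Any two teams not both in $Z$ play once at each venue, on nonconsecutive days. There are no games inside $Z$.
2. Each team has a balanced word of length $L$ that agrees with its games and contains neither HHH nor AAA. No word of a team in $Z$ ends in HH. The two teams of each pair in $R$ end with the same letter, and the two pairs of a quad end with different letters.
3. Each rigid team has exactly one single trip. All core trips of teams in $Z$ are double. The total weight of the core trips is $3\lambda/2$.

The rest of this section proves the lemma. Put $W=\rho^2$, a multiple of 4.

### 6.1 The words of $R$

Divide the days into *beats* $(1,2),(3,4),\dots$. Their number, $g-1$, is odd. By default a pair is *ordinary*: its two teams have the same word, alternating between home beats HH and away beats AA. Rigid pairs and the pairs $P$ start away. The pairs $Q$ start at home.

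Each rigid pair interrupts this pattern once, for a *switch*. Each quad interrupts it twice, first for a *switch* and later for a *shift*. Every interruption occupies an even number of whole beats. Afterwards, each pair resumes with the letter opposite to its last letter. Below, $x\to y$ means that $x$ visits $y$.

**Switch of a rigid pair.** This starts when the pair is due at home.

| Day | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $a$ | H | A | A | H | H | A | H | H | A | A | H | H | A | A | H | H |
| $a'$ | H | H | A | A | H | H | A | A | H | H | A | H | H | A | A | H |

Schedule $a\to a'$ on day 6 and $a'\to a$ on day 11.

**Switch of a quad.** This starts when $P$ is due at home.

| | First day | Second day | Next $W$ days | Next day | Last day |
|---|---|---|---|---|---|
| $p$ | H | A | HHAA repeated | H | H |
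| $p'$ | H | H | AAHH repeated | A | H |
| $q$ | A | A | HHAA repeated | H | A |
| $q'$ | A | H | AAHH repeated | A | A |
| Games | $q\to p,\ q'\to p'$ | $p\to p',\ q\to q'$ | | $p'\to p,\ q'\to q$ | $q\to p',\ q'\to p$ |

**Shift of a quad.** This starts when $P$ is due away. For some $r\ge1$, pair $P$ plays $(\mathrm{AHHA})^r$ and pair $Q$ plays $(\mathrm{HAAH})^r$. Schedule $p\to q,\ p'\to q'$ on its first day and $p\to q',\ p'\to q$ on its last day.

All games inside rigid pairs and quads are now scheduled. No word contains three equal consecutive letters. Each rigid team has exactly one single trip.

To check balance, contract each interruption to one beat of the type that was due. The resulting sequence of beats alternates, and each contraction changes the parity of its length. A switch has the same surplus of H over A as the beat replacing it.

For a rigid team the contracted length is even, so its word is balanced. For a team of $P$ it is odd, with one surplus away beat. But one of the away beats stands for the shift, which is balanced. So the true word is balanced. The argument for $Q$ is symmetric.

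### 6.2 The timeline and the games inside $R$

Take a perfect matching as in the Yes case. Each of its $\lambda/2$ links closes a cycle with the tree. Orient these cycles arbitrarily. Each has at most 25 edges. Every leg edge lies on exactly one cycle, and every edge at the root lies on at least one.

A *passage* is a cycle together with one of its edges. For each tree edge, declare one passage through it *active* and any others *passive*. Passive passages occur only on edges at the root.

The core has three stages.

- **Stage 1** has one window for each quad, occupied by its switch.
- **Stage 2** has one 16-day window for each passage. The switch of a rigid pair occupies the window of its active passage.
- **Stage 3** consists of the remaining days.

In each of the first two stages, put a *buffer* before the first window, between consecutive windows, and after the last window. Each buffer has $W$ or $W+2$ days, chosen so that the next switch starts at a suitable beat. Put one spare buffer between Stages 1 and 2.

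There are fewer than $\rho/2$ windows and fewer than $\rho/2$ buffers. They use at most $\rho^3+3\rho$ days, so Stage 3 has more than $2W$ days.

A shift is either *long*, starting in the spare buffer, or *short*, lying within Stage 3. All shifts end in the first eight days of Stage 3. We choose their types in §6.3.

Consider two pairs of $R$ that do not belong to the same quad. If one is in a quad, consider that quad's switch. Otherwise consider the switch of either pair. Both pairs are ordinary in the two buffers surrounding this switch, and the switch reverses their relative home/away status. So in one of these buffers their statuses are opposite, and we schedule a normal super-game between them there.

There are at most $\rho^2/8$ such super-games, so they fit on disjoint days. All games inside $R$ are now scheduled, and all their trips have weight 0.

By balance, each team of $R$ has exactly $z$ unused home days and $z$ unused away days. Its unused away days form double trips.

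### 6.3 Couriers

A *visit* is a reserved double trip for a team of $Z$. It specifies two consecutive days and a host on each day.

Outside the rigid switches, the unused home days form two-day stands, each shared by two teams $x,y$ of one rigid pair or one quad. Divide each such stand into the two visits $(x,y)$ and $(y,x)$.

Inside a rigid switch, form visits $(a,a')$ on days
$$(1,2),\ (4,5),\ (8,9),\ (12,13),\ (15,16).$$
This leaves days $5,7,16$ at $a$ and days $1,10,12$ at $a'$.

Reserve three distinct teams of $Z$ as the **couriers** of each cycle, using different teams for different cycles. Give each courier a private quad at every node of its cycle. There are enough quads, because the number of cycles through a node is at most the number of leaves in its subtree.

At each node of a cycle, call one of its couriers *exceptional*: the first courier at the root, and the third at every other node.

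In a passage along a tree edge, each courier makes two double trips. Each occupies one beat and visits one team of the rigid pair and the courier's quad at the same node. These trips have weight 0. In a passage along a link, each courier makes one double trip to its quads at the two ends. This trip has weight 1.

We choose the days to satisfy the following **parity rule**.

> At the tail of the edge, the courier that is exceptional there visits its quad on an odd day, and the other two on even days. At the head, the courier that is exceptional there uses an even day, and the other two use odd days.

*Link passage.* The same courier is exceptional at both ends. In one beat, it visits the tail and then the head. The other two visit the head and then the tail.

*Active passage.* Name the rigid teams so that $a$ is at the tail. Give day 16 at $a$ to the courier exceptional at the tail, and days 5 and 7 to the other two. Give day 1 at $a'$ to the courier exceptional at the head, and days 10 and 12 to the other two. Make these choices so that days 7 and 10 go to different couriers. Each courier visits its quad on the other day of the same beat.

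*Passive passage.* Let $a$ be at the tail and $a'$ at the head. One end is the root, so the exceptional couriers $x$ at the tail and $y$ at the head differ. Let $o$ be the remaining courier. In three successive home beats of the pair, cancel one visit and use its two games as follows.

| Home beat | Odd day | Even day |
|---|---|---|
| First | $y\to a$ | $o\to a'$ |
| Second | $o\to a$ | $x\to a'$ |
| Third | $y\to a'$ | $x\to a$ |

Again, each courier visits its quad on the other day of the beat. The parity rule holds in all three cases.

It remains to choose the hosts within the private quads. A courier needs its quad on two days $t_1<t_2$, one for the entering edge and one for the leaving edge. By the parity rule these days have opposite parity. Also $t_2-t_1>W$.

Give this quad a long shift if $t_1$ is even and a short shift otherwise. Quads without a courier get short shifts. Now $[t_1,t_2]$ consists of alternating two-day home stands of $P$ and $Q$, with $t_1$ the first day of a stand and $t_2$ the last day of a stand.

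From each of these stands, cancel the visit $(p,p')$ or $(q,q')$. This frees one host per day, in the cyclic order $p,p',q,q'$. The courier uses the hosts freed on days $t_1$ and $t_2$. These hosts are distinct, since only the second is primed. Regroup the other freed games into visits on days
$$(t_1+1,t_1+2),\ \dots,\ (t_2-2,t_2-1).$$
Their hosts alternate between $\{p',q\}$ and $\{q',p\}$.

Every unassigned home day of $R$ now belongs to exactly one visit, and every visit has weight 0.

### 6.4 Assigning the remaining games to $Z$

An *event* of a team in $Z$ is one of its double trips or one of its home games. Two sets of days are *close* if they contain days differing by at most 2. We maintain the invariant that no two events of one team are close. The courier trips above satisfy it, since a courier's trips lie in distinct, nonadjacent beats.

A team of $Z$ has at most $2\rho$ playing days in the core. At most $10\rho$ days are close to them.

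First consider a quad, and view its visits as edges of a multigraph on its four teams. Each of $pp'$ and $qq'$ occurs at least $W/4$ times, in Stage 3. The same holds for $pq$ and $p'q'$, in the switch. The edges $p'q$ and $pq'$ each occur at least $W/4$ times if the quad has a courier, and otherwise never occur. Each day belongs to at most two visits of the quad.

If there is a courier, give it a visit to the two teams of the quad that it has not yet visited. At most $20\rho<W/4$ visits are close to its existing events, so we can preserve the invariant.

The remaining multigraph is regular, of degree $z-1$ if there is a courier and $z$ otherwise. In a regular loopless multigraph on four vertices, disjoint edges have equal multiplicities. A visit is close to at most 12 visits of the quad. By the matching fact, we can pair the remaining visits into *bundles*, each consisting of two non-close visits that together cover the quad.

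Now process the following families of items, one family at a time.

- For each quad, assign its bundles bijectively to the teams of $Z$ other than its courier.
- For each rigid pair, assign its visits bijectively to the teams of $Z$ that are not couriers of a cycle through its edge.
- For each team of $R$, assign its unused away days bijectively to hosts in $Z$.

In each family the two sides have equal size, at least $z-3\lambda/2\ge40\rho$. Forbid an assignment if the item is close to an existing event of the team.

Each day lies in at most two items of the family, so a team forbids at most $20\rho$ items. An item is close to at most 12 days, and at most $\rho$ teams of $Z$ play on any day. So an item forbids at most $12\rho$ teams. The matching fact supplies the bijection.

This proves property 1 of Lemma 7. No-repeat between $R$ and $Z$ follows from the invariant. Trips of $R$ to two dummies have weight 0, so the only positive-weight trips are the $3\lambda/2$ link trips. This proves property 3.

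### 6.5 The words of $Z$

A team of $Z$ has $\rho$ prescribed letters H and $\rho$ prescribed letters A. They form blocks H or AA, separated by gaps of at least two free days.

Fill each internal gap with an alternating word whose first letter differs from the preceding letter. If its last letter equals the following prescribed letter, flip that last letter. Fill the initial and final gaps by alternating outward from the nearest prescribed letter. The resulting word has no three equal consecutive letters and does not end in HH.

There are at most $2\rho$ gaps, and each has imbalance at most 2. So the total surplus of H over A has absolute value at most $4\rho$. It is even because $L$ is even.

Some gap has at least $(z-1)/\rho$ days. It contains $2\rho$ disjoint blocks AHAHAH, each preceded by H and followed by A. Replacing one by AHHAHH or AAHAAH changes the surplus by $+2$ or $-2$ and creates no triple. Use such replacements to balance the word.

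Every pair of $R$ is ordinary in the last beat, and the two pairs of each quad have opposite statuses. Property 2 follows, and Lemma 7 is proved. ∎

## 7. The Yes case: completing the schedule

Arrange the $n=2zg$ teams into $2z$ *groups* $(+,i)$ and $(-,i)$, for $i\in\mathbb Z_z$. Each group is a labeled copy of $R\cup Z$. The group $O=(+,0)$ is $R\cup Z$ itself. All other groups consist of dummies.

### 7.1 Phase I

For the first $L$ days, each plus group plays the core, and each minus group plays the core with venues reversed.

The word of $x\in Z$ has $z-1$ idle home days and $z-1$ idle away days. By the matching fact, pair each idle home day with a nonadjacent idle away day. Number these couples $j=1,\dots,z-1$.

On the two days of couple $j$, the copy of $x$ in $(+,i)$ plays the copy of $x$ in $(-,i+j)$. Venues follow the word of $x$ in the plus group and its complement in the minus group.

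Every team now plays every day of Phase I, with no repeats and no three equal consecutive letters.

### 7.2 Phase II: opponents

Phase II has $2z-1$ *rounds*, in which every two groups meet once. In round $j=0,\dots,z-1$, group $(+,i)$ meets $(-,i+j)$. The other $z-1$ rounds use a 1-factorization of the complete graph on the plus groups, and one on the minus groups. These exist because $z$ is even.

In each round, partition $R\cup Z$ into $\mu=g/2$ pairs. In $R$, always use the given pairs. In rounds $j=1,\dots,z-1$, pair $Z$ by $F_j$, where $F_1,\dots,F_{z-1}$ is a 1-factorization of the complete graph on $Z$. In other rounds, pair $Z$ arbitrarily.

Call a pair of $R$ *critical* unless it belongs to a quad at the root. Copies outside $O$ are not called critical. There are at most $84\lambda$ critical pairs, so we can give each its own root quad.

Order the pairs cyclically as $C_0,\dots,C_{\mu-1}$, putting each critical pair directly between the two pairs of its root quad. As its successor, choose the one whose last letter in the core differs from that of the critical pair. Critical pairs are then at cyclic distance at least 3 from one another and are not adjacent to pairs of $Z$.

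A round has $\mu$ four-day *slots*, numbered $0,\dots,\mu-1$. When two groups meet, call one of them first, choosing $O$ whenever it is involved. In slot $s$, pair $C_k$ of the first group plays a super-game against pair $C_{k+s}$ of the second, with indices modulo $\mu$.

There is one modification. In slot 0 of round $j\in\{1,\dots,z-1\}$, for each $\{x,y\}\in F_j$, replace
$$\{x^+,y^+\}\text{ versus }\{x^-,y^-\}\qquad\text{by}\qquad\{x^+,x^-\}\text{ versus }\{y^+,y^-\}.$$
Superscripts denote the copies in the two groups that meet. This omits the games $x^+x^-$ and $y^+y^-$, which were played in Phase I. It adds the missing games $x^+y^+$ and $x^-y^-$.

Every two teams now meet exactly twice, either both times in Phase I or both times in one super-game. So no-repeat holds. The number of days is
$$2(g-1)+(2z-1)\,2g=2(n-1).$$

### 7.3 Phase II: venues

Make every super-game involving a critical pair normal. That pair always starts with the letter opposite to its last letter in Phase I. Its word therefore has no triple. Make all other super-games left. It remains to choose which side of each left super-game starts at home.

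A left word begins with two different letters and ends with two different letters. So two consecutive left super-games never create a triple. Only boundaries with Phase I or with a normal super-game need attention.

When a dummy pair plays a normal super-game, let it make a *request* to its super-game in each adjacent slot. The request is that its letters on the two sides of the boundary differ. We check that all requests can be met.

A dummy pair plays normal super-games only in the round in which its group meets $O$, and these slots are at least 3 apart. So requests go only to left super-games.

A copy of a pair of $Z$ never plays a normal super-game in slot $0$, $1$ or $\mu-1$. Its requests therefore stay within the round and avoid the modified slot. Copies of pairs of $R$ always stay together. Hence a requesting pair is always one side of the super-game receiving its request.

Each left super-game receives at most one request:

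- In a meeting involving $O$, only the side outside $O$ can make a request. Its normal slots are at least 3 apart, so it makes at most one to this super-game.
- In any other meeting, requests occur only in slot 0, from the previous opponent of $O$, or in slot $\mu-1$, from the next opponent of $O$. Only one side of the super-game belongs to that group.

Outside the first slot of Phase II, orient each left super-game to meet its request, or arbitrarily if it has none.

In the first slot of Phase II, each pair meets its own copy, whose Phase I words are complementary. For pairs of $Z$, let the plus side start with H. This creates no triple, since plus words do not end in HH and minus words do not end in AA. For pairs of $R$ and their copies, let both sides start with the letter opposite to their last letter. This agrees with the rule for critical pairs.

The only requests to this slot come from the copies in $(-,0)$ of successors of critical pairs. Suppose a critical pair ends Phase I with H; the other case is symmetric. Its opponents play HHAA and request a preceding A. Its successor ends Phase I with A, so the minus copy of the successor ends with H. That copy therefore plays AHHA in the first slot, as requested.

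The schedule is feasible.

### 7.4 Its cost

The core trips in $O$ remain whole trips. Those of $Z$ are double, and every team of $R$ changes its letter at the start of Phase II. Their total weight is $3\lambda/2$.

Every other trip is of one of three kinds:

- a double trip of a dummy to a critical pair;
- a double trip of a team in a critical pair to two dummies;
- a trip whose traveler and hosts are all non-rigid teams at the root.

All of these have weight 0. Each rigid team still has exactly one single trip. Hence $X=3\lambda/2$. This proves Proposition 4 and completes the proof of Theorem 1. ∎

**Remark.** We have not optimized $c$. Lemma 5 uses the standard no-repeat rule, and we make no claim about the variant without it.
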